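# Multicritical hypercubic models of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalization group fixed points of $N$-component scalar theories with hypercubic symmetry $H_N$ and $\phi^{2n}$ interactions, for all $n$ and at leading order in $d=\frac{2n}{n-1}-\epsilon$. From the cases $n\le4$, Ben Alì Zinati, Codello and Zanusso suggested that the large-$N$ limit reduces to decoupled multicritical Ising models only for even $n$. We prove that a family of coupled fixed points with this limit exists if and only if $n$ is even. For odd $n$ and $N\ge n+2$, the anomalous dimension of every coupled fixed point exceeds the Ising value by more than 6%. For every even $n\ge4$ we construct five decoupling families and compute the $1/N$ term of their anomalous dimension. For $n=4$ this list is complete, and only three families had been seen before. We also show that no fixed point is stable against all marginal hypercubic couplings if $n\ge5$ and $N\ge8$, or if $n=4$ and $N\ge127$.

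## 1 Introduction

A cubic lattice breaks the rotational symmetry of a magnet down to the cubic point group, which for $N$ components becomes $H_N\simeq(\mathbb Z_2)^N\rtimes S_N$. With quartic interactions the anisotropy produces a renormalization group (RG) fixed point of its own [1]. At large $N$ this fixed point describes $N$ Ising models coupled only through their total energy. The exponent $\eta$ then tends to the Ising value, and the thermal exponents are Fisher renormalized [2]. This is the basis of a systematic $1/N$ expansion in three dimensions [3].

It is natural to ask whether the same picture holds for the multicritical interactions $\phi^{2n}$, which are perturbative below $d_c=\frac{2n}{n-1}$ [4, 5]. The hypercubic model with $n=3$ was analyzed by Osborn and Stergiou [6], and cases with small $N$ appear in Ref. [7]. Ben Alì Zinati, Codello and Zanusso [8] followed the fixed points with $n=3,4$ as functions of $N$, using a Gröbner basis and numerical solutions. Their hypercubic solution approaches the decoupled theory for $n=4$ but not for $n=3$, and they speculated that the parity of $n$ decides the matter in general. A dependence on this parity was already known for the $O(N)$ models [9]. The number of hypercubic couplings is the number of partitions of $n$, so a general answer cannot come from listing beta functions.

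Our tools have precedents in the theory of general scalar interactions. The leading-order flow defines a commutative algebra whose idempotents are the fixed points [10], and this algebra has been used to organize large-$N$ limits of quartic and sextic models [11]. For quartic theories, the norm of a fixed point was bounded from above by Rychkov and Stergiou [12] and from below by Hogervorst and Toldo [13]. We know of no earlier results on coupled anisotropic $H_N$ fixed points for general $n$.

In this paper we prove that *a decoupling family of coupled fixed points exists if and only if $n$ is even*. As in Ref. [8], we take the leading order in $\epsilon$ at fixed $N$ and then vary $N$. All couplings are real.

The paper is organized as follows. Section 2 sets up the algebra of potentials and defines decoupling. Section 3 expands the algebra at large $N$. Sections 4 and 5 contain the main results, for odd and even $n$ respectively. Section 6 deals with stability, and Section 7 concludes. Appendix A proves the existence of anisotropic coupled fixed points at finite $N$. Appendix B gives an even model with a family that neither decouples nor becomes free.

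## 2 Algebra of hypercubic potentials

Let $V(\phi)$ be homogeneous of degree $2n$, with all lower couplings tuned to zero, and let subscripts denote field derivatives. Our only field-theoretical input is the known leading-order flow [4, 5, 7]
$$
\beta_V=-(n-1)\epsilon V+\frac{n-1}{n!}V_{i_1\dots i_n}V_{i_1\dots i_n},\qquad \gamma_{ij}\propto V_{i\,k_2\dots k_{2n}}V_{j\,k_2\dots k_{2n}},\tag{2.1}
$$
together with the anomalous dimension of the single-component model,
$$
\eta_I=4(n-1)^2\delta^3\epsilon^2,\qquad \delta\equiv\binom{2n}{n}^{-1}.
$$
After a rescaling of $V$ the flow is $\beta_V=(n-1)\epsilon\,(V*V-V)$, where, in multi-index notation,
$$
V*W=\kappa\sum_{|\beta|=n}\frac{\partial^\beta V\,\partial^\beta W}{\beta!},\qquad\kappa=\frac{n!^3}{(2n)!^2}.\tag{2.2}
$$
The normalization is such that $\phi_1^{2n}*\phi_1^{2n}=\phi_1^{2n}$.

By a *fixed point* we mean a real $H_N$-invariant solution of $V*V=V$. An eigenvalue $\mu$ of $W\mapsto V*W$ on invariant potentials gives the exponent $\omega=(n-1)(2\mu-1)\epsilon$. The deformation is thus relevant if $\mu<\frac12$. If no eigenvalue equals $\frac12$, the fixed point is *nondegenerate* and extends order by order in $\epsilon$.

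On homogeneous polynomials we use the scalar product of the corresponding symmetric tensors, $\langle\phi^\alpha,\phi^\beta\rangle=\delta_{\alpha\beta}\,\alpha!/|\alpha|!$. Hypercubic symmetry makes $\gamma_{ij}$ proportional to the identity, so
$$
\eta/\eta_I=\|V\|^2/N.\tag{2.3}
$$
Splitting the $2n$ indices of a potential into two equal groups gives a symmetric operator $\hat V$ on polynomials of degree $n$, with $\langle f,\hat Vf'\rangle=\langle V,ff'\rangle$. The tensor of $V*W$ is the symmetrization of $\hat V\hat W$. Therefore
$$
\langle V,W\rangle=\operatorname{tr}\hat V\hat W,\qquad\langle U,V*W\rangle=\operatorname{tr}\hat U\hat V\hat W,\tag{2.4}
$$
and the last expression is symmetric in $U,V,W$.

We refer to the values of the index $i$ as *sites*. The invariant potentials have an orthogonal basis labelled by the partitions $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$ with $\ell\le N$. Its elements are the sums of $\phi_{i_1}^{2\lambda_1}\cdots\phi_{i_\ell}^{2\lambda_\ell}$ over distinct sites.

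The decoupled fixed point is $D=\sum_i\phi_i^{2n}$. Multiplication by $D$ is the operator $\Gamma=\frac{\delta}{n!}\sum_i\phi_i^n\partial_i^n$, which is diagonal in this basis, with eigenvalues
$$
\mu_\lambda=\delta\sum_a\binom{2\lambda_a}{n}.\tag{2.5}
$$
Only parts $\lambda_a\ge n/2$ contribute. We have $\mu_{(n)}=1$, and for $n\ge3$
$$
0\le\mu_\lambda\le\mu_*\equiv\mu_{(n-1,1)}=\frac{n-1}{2(2n-1)}<\frac14\qquad\text{if }\lambda\ne(n).\tag{2.6}
$$
For $n=2$ the second eigenvalue is $\frac13$. In particular $D$ is always nondegenerate.

Write a fixed point as $V=gD+U$ with $U\perp D$, and set $y=\|U\|^2/N$. Taking the scalar product of $V=V*V$ with $\phi_1^{2n}$ and with $D$ gives
$$
g=\|\hat V\phi_1^n\|^2,\qquad g(1-g)=\langle U,\Gamma U\rangle/N.\tag{2.7}
$$
Hence $0\le g\le1$. We call $V$ *coupled* if $U\neq0$, that is, if $V\ne0,D$. A family of fixed points *decouples* if, as $N\to\infty$,
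$$
\frac{\|V-D\|^2}{\|D\|^2}=(1-g)^2+y\to0.\tag{2.8}
$$
Since $\eta/\eta_I=g^2+y$, this says exactly that both the single-site coupling and the anomalous dimension tend to their Ising values. Section 4.2 shows that the first condition does not imply the second.

## 3 Effective potentials at large $N$

Let $\psi_k(\phi)=\phi^{2k}/\sqrt{(2k)!}$, $z=N^{-1/2}$ and $N\ge n$. We encode invariant potentials as polynomials of weight $n$ in variables $x_k$ of weight $k$, through the linear map
$$
x_\lambda=x_{\lambda_1}\cdots x_{\lambda_\ell}\ \longmapsto\ [x_\lambda]=\frac{z^\ell}{\kappa}\sum_{i_1,\dots,i_\ell\ \text{distinct}}\ \prod_a\psi_{\lambda_a}(\phi_{i_a}).\tag{3.1}
$$
Let $r_k$ be the number of parts of $\lambda$ equal to $k$, and let $\operatorname{Aut}\lambda=\prod_kr_k!$. We declare the $x_\lambda$ orthogonal, with $|x_\lambda|^2=\operatorname{Aut}\lambda$. Then
$$
\|[P]\|^2=\delta^{-3}|P|^2\,\bigl(1+O(z^2)\bigr).\tag{3.2}
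$$

The sum in (2.2) factorizes over sites. On one site, contracting $s=a+b-c$ lines gives
$$
\frac{\psi_a^{(s)}\psi_b^{(s)}}{s!}=C_{abc}\,\psi_c,\qquad C_{abc}=\frac{\sqrt{(2a)!\,(2b)!\,(2c)!}}{(a+b-c)!\,(b+c-a)!\,(c+a-b)!}.\tag{3.3}
$$
Here $C_{ab0}=\delta_{ab}$, and $C_{abc}$ vanishes unless the triangle inequalities hold.

We sort the terms of $[x_\lambda]*[x_{\lambda'}]$ according to which parts of $\lambda$ share a site with parts of $\lambda'$. A shared site with $c\ge1$ contributes $z\,C_{abc}x_c$. Shared sites with $c=0$ are summed over. If there are $f$ of them and the resulting monomial has $\ell$ parts, they contribute $\prod_{j=0}^{f-1}\bigl(1-(\ell+j)z^2\bigr)$. This is the counting familiar from permutation orbifolds [14].

The product induced on polynomials in $x$ is therefore a polynomial in $z$,
$$
P*Q=P*_0Q+z\,P*_1Q+O(z^2).
$$
With $\partial_a=\partial/\partial x_a$ and $\partial_\sigma=\prod_b\partial_{\sigma_b}$, its first two terms are
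$$
P*_0Q=\sum_{|\sigma|=n/2}\frac{\partial_\sigma P\,\partial_\sigma Q}{\operatorname{Aut}\sigma},\qquad
P*_1Q=\sum_{\sigma,a,b}\frac{C_{abc}\,x_c}{\operatorname{Aut}\sigma}\,\partial_a\partial_\sigma P\;\partial_b\partial_\sigma Q.\tag{3.4}
$$
The partition $\sigma$ lists the fully contracted parts, and in the second sum $c=a+b+2|\sigma|-n\ge1$.

Call $\lambda$ *splittable* if some of its parts add up to $n/2$. We write $P=P_s+P_u$ for the splittable and unsplittable components. The product $*_0$ depends only on splittable components, and its values are splittable. For odd $n$ it vanishes identically.

To control all fixed points without assuming how the couplings scale with $N$, we need the following estimate. *There is $k_n>0$ such that, for all large $N$ and all real $P$,*
$$
|P*P|\ge k_n\bigl(|P_s|^2+z|P_u|^2\bigr).\tag{3.5}
$$

To prove it, set $x_k(t)=\sum_{j=1}^nt_j\psi_k(j)$ and let $L(Q)$ be the integral of $Q(x(t))$ over $t\in[1,2]^n$. By the Vandermonde determinant, the points $x(t)$ fill a set with nonempty interior. The first formula in (3.4) is a sum of squares for $Q=P$, so $L(P_s*_0P_s)>0$ if $P_s\ne0$.

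All derivatives of $P_u$ of weight $n/2$ vanish. Equation (3.3) then gives, with $s=n-2|\sigma|$,
$$
(P_u*_1P_u)(x(t))=\sum_{|\sigma|<n/2}\ \sum_{j=1}^n\frac{t_j}{s!\operatorname{Aut}\sigma}\Bigl(\sum_a\psi_a^{(s)}(j)\,\partial_a\partial_\sigma P_u\Bigr)^2.
$$
Take a monomial of $P_u$ and add up its parts until the sum passes $n/2$. This produces $\sigma$ and $a$ with $0<s<2a$ and $\partial_a\partial_\sigma P_u\ne0$. For generic $t$ the corresponding bracket is a nonzero polynomial in $j$ with at most $n$ terms. By Descartes' rule it cannot vanish at all of $j=1,\dots,n$. Hence $L(P_u*_1P_u)>0$ if $P_u\ne0$.

Both quadratic forms are positive definite and independent of $N$. The remaining terms of $P*P$ are $O(z|P_s||P|+z^2|P|^2)$, which is $O(\sqrt z)$ times $|P_s|^2+z|P_u|^2$. Applying $L$ to $P*P$ proves (3.5).

At a fixed point $V=[P]$, the estimate implies
$$
|P|\le\sqrt N/k_n,\qquad|P_s|=O(N^{1/4}).\tag{3.6}
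$$
Thus *for every $n$, the ratio $\eta/\eta_I$ is bounded uniformly over all fixed points as $N\to\infty$*. This is a multicritical analogue, for hypercubic symmetry, of the bound of Ref. [12].

## 4 Models with odd $n$ in $d=\frac{2n}{n-1}-\epsilon$

### 4.1 A gap above the decoupled theory

We show that *for odd $n\ge3$ and $N\ge n+2$, every coupled fixed point satisfies*
$$
\|V-D\|\ge\tfrac12\|D\|,\qquad\eta\ge\tfrac{256}{241}\,\eta_I>1.06\,\eta_I.\tag{4.1}
$$
In particular, no family of coupled fixed points decouples.

The reason is that a polynomial of odd degree cannot be neutral under $(\mathbb Z_2)^N$. Decompose the polynomials of degree $n$ into sectors labelled by the set $I$ of sites with odd exponent. The size $|I|$ is odd and at most $n$. For an invariant $W$, the operator $\hat W$ preserves each sector, and sectors with equal $|I|$ have the same spectrum. Every eigenvalue therefore has multiplicity at least $\binom N{|I|}\ge N$, which gives
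$$
\|\hat W\|_{\rm op}\le\|W\|/\sqrt N.\tag{4.2}
$$

The scalar product of $V=V*V$ with $U$ reads $Ny=2g\langle U,\Gamma U\rangle+\operatorname{tr}\hat U^3$. By (2.6) and (4.2) we get $y\le\frac g2y+y^{3/2}$. Since $y>0$, it follows that $\sqrt y\ge1-\frac g2\ge\frac12$, which proves the first inequality in (4.1).

Equations (2.6) and (2.7) also give $y\ge4g(1-g)$. Hence
$$
\eta/\eta_I\ge g^2+\max\bigl\{4g(1-g),\ (1-\tfrac g2)^2\bigr\}.
$$
The first entry gives at least $\frac{69}{64}$ for $\frac38\le g\le\frac9{10}$. The second gives at least $\frac{89}{80}$ for $g\ge\frac9{10}$. Both numbers exceed $\frac{256}{241}$.

It remains to treat $g<\frac38$. Let $\theta$ be the largest eigenvalue of $\hat V$. From $\operatorname{tr}\hat V^2=\operatorname{tr}\hat V^3$ we have $\theta\ge1$. If $\theta$ has multiplicity at least $2N$, then $\eta\ge2\eta_I$. This covers all sectors with $|I|\ge3$, because $\binom N{|I|}\ge\binom N2\ge2N$ for them.

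Otherwise the eigenspace is spanned by unit vectors $f_1,\dots,f_N$, one in each sector $I=\{i\}$. Permutations that fix $i$ preserve $f_i$ up to sign. Let $\Pi$ be the projector on this eigenspace and let $F=\sum_if_i^2$. Then $N\le N\theta=\langle V,F\rangle\le\|V\|\|F\|$, so
$$
\eta/\eta_I\ge N/\|F\|^2.\tag{4.3}
$$

To bound $\|F\|$ we use the orthonormal monomials $e_\alpha\propto\phi^\alpha$. For $|\alpha|=|\beta|=n$ and $\gamma=\alpha+\beta$,
$$
e_\alpha e_\beta=\sqrt{\pi_\gamma(\alpha)}\;e_\gamma,\qquad\pi_\gamma(\alpha)=\delta\prod_i\binom{\gamma_i}{\alpha_i}.
$$
The number $\pi_\gamma(\alpha)$ is the probability of obtaining the color counts $\alpha$ when $n$ balls are drawn from an urn with $\gamma_i$ balls of color $i$. Let $q_\gamma$ be the probability that exactly one count is odd. Only such $\alpha$ occur in $\Pi$, so the Cauchy–Schwarz inequality gives
$$
\langle e_\gamma,F\rangle^2\le q_\gamma\sum_{\alpha+\beta=\gamma}\Pi_{\alpha\beta}^2,\qquad\sum_{\alpha,\beta}\Pi_{\alpha\beta}^2=N.\tag{4.4}
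$$
Only $\gamma$ with even entries occur.

We claim that $q_\gamma\le\frac45$ whenever $\gamma$ involves at least three sites. Group the colors into three nonempty classes with $2k_1,2k_2,2k_3$ balls, and let $s_j=\pm1$ be the parity of the number drawn from class $j$. Expanding $(1-t)^n(1+t)^n$ gives
$$
\mathbb E\,s_j=(-1)^{k_j}\binom n{k_j}\Big/\binom{2n}{2k_j}=(-1)^{k_j}\frac{(2k_j-1)!!\,(2n-2k_j-1)!!}{(2n-1)!!}.
$$
Since $s_1s_2s_3=-1$, all three numbers are odd with probability $\frac14(1-\sum_j\mathbb E\,s_j)$. At most two of the $k_j$ are even. An even $k_j$ lies between $2$ and $n-2$, so it requires $n\ge5$ and has $\mathbb E\,s_j\le\frac3{(2n-1)(2n-3)}\le\frac1{21}$. The probability is therefore at least $\frac{19}{84}>\frac15$. In this event at least three counts are odd, which proves the claim.

Finally we estimate the fraction $w$ of $\sum\Pi_{\alpha\beta}^2$ carried by such $\gamma$. It is the probability that two monomials, drawn independently with weights $\langle e_\alpha,f_1\rangle^2$, involve at least three sites in total. Both monomials contain site $1$. By (2.7), $\langle\phi_1^n,f_1\rangle^2\le g/\theta^2\le g$, so each differs from $\phi_1^n$ with probability at least $1-g$. If both differ from $\phi_1^n$, they are supported on the same pair $\{1,j\}$ with probability at most $1/(N-1)$, by permutation symmetry. Thus
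$$
w\ge(1-g)^2\,\frac{N-2}{N-1}\ge\frac{25}{64}\cdot\frac34.
$$
Equation (4.4) now gives $\|F\|^2\le N(1-\frac w5)\le\frac{241}{256}N$, and (4.3) completes the proof of (4.1).

### 4.2 A family with the Ising single-site coupling

Despite the gap, every odd $n=2h+1$ has a coupled family with $g\to1$. For $V=D+\sqrt N\,[P]$ the fixed-point equation is
$$
P=2\Gamma P+P*_1P+O(z).\tag{4.5}
$$
Consider $P_0=\frac{h!^3}{2\sqrt2\,n!^2}\,x_1^n$. In $P_0*_1Q$ the triangle inequalities force $\sigma=(1^h)$ and $c=b$. Using $C_{1bb}=2\sqrt2\,b$ we find
$$
P_0*_1x_\lambda=\nu_\lambda x_\lambda,\qquad\nu_\lambda=\binom{r_1}h\Big/\binom nh.
$$
Since $\nu_{(1^n)}=1$ and $\Gamma P_0=0$, the polynomial $P_0$ solves (4.5) at $z=0$.

This solution is nondegenerate if $\mu_\lambda+\nu_\lambda\ne\frac12$ for all $\lambda$. The sum equals $1$ for $(n)$ and $(1^n)$. For all other partitions, $\mu_\lambda<\frac14$ and $\nu_\lambda\le\frac{h+1}{2n}\le\frac13$. Both are nonzero only for $\lambda=(h+1,1^h)$, where the sum is $(n+1)\delta+\binom nh^{-1}$. This equals $\frac8{15}$ for $n=3$ and is at most $\frac1{42}+\frac1{10}$ for $n\ge5$.

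The implicit function theorem therefore gives a fixed point for all large $N$, with
$$
g\to1,\qquad\eta\to\eta_I+\frac{(n-1)^2\,h!^6}{2\,n!^3}\,\epsilon^2.\tag{4.6}
$$
For $n=3$ this solution is known [6, 8]. It is the branch $H_N^+$ of Ref. [8], which was assigned there to the tricritical Ising class on the basis of its single-site coupling. Its anomalous dimension, however, tends to $(\frac1{500}+\frac1{108})\epsilon^2$, while $\eta_I=\frac1{500}\epsilon^2$.

## 5 Models with even $n$ in $d=\frac{2n}{n-1}-\epsilon$

Let $n=2m$ and $V=D+[P]$. The fixed-point equation is $(1-2\Gamma)P=P*P$, and at $z=0$ it becomes
$$
(1-2\Gamma)P=P*_0P.\tag{5.1}
$$

This equation governs *every* decoupling family. Indeed, (2.8) means that $z|P|\to0$. Since $1-2\Gamma$ is invertible, the unsplittable part of the fixed-point equation gives $|P_u|=O(z|P|^2)=o(|P|)$. The estimate (3.5) gives $k_n|P_s|^2\le|P|$. Hence $P$ is bounded, and its accumulation points solve (5.1).

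Conversely, each nondegenerate real solution of (5.1) extends, by the implicit function theorem, to a unique family analytic in $z$. This family decouples because $\|V-D\|$ stays bounded.

To obtain the anomalous dimension, set $W=V-D$ and take the scalar product of $W=2\Gamma W+W*W$ with $D$. The result is $\langle D,W\rangle=-\langle W,\Gamma W\rangle$, so that exactly
$$
\frac\eta{\eta_I}=1+\frac{\langle W,(1-2\Gamma)W\rangle}N.\tag{5.2}
$$
Every decoupling family thus has $\eta/\eta_I=1+O(1/N)$.

We now construct solutions for $n\ge4$. Define
$$
X=x_m,\quad Y=\frac{x_1^m}{\sqrt{m!}},\quad a_0=\tfrac12-2\delta,\quad s_0=\tfrac12-\delta,\quad c_0=\binom nm^{-1},
$$
and note that $\delta<c_0\le\frac16$. For $P=\frac a2X^2+bXY+c_0c\,Y^2$, Eq. (3.4) gives
$$
P*_0Q=(aX+bY)\,\partial_mQ+(bX+cY)\,\frac{\partial_1^mQ}{\sqrt{m!}}.\tag{5.3}
$$
In particular $P*_0P=(aX+bY)^2+(bX+cY)^2$, and (5.1) reduces to
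$$
a^2+b^2=a_0a,\qquad b\,(a+c-s_0)=0,\qquad b^2+c^2=c_0c.\tag{5.4}
$$
For $b=0$ the solutions are $a\in\{0,a_0\}$ and $c\in\{0,c_0\}$. For $b\ne0$ they are
$$
c_*=\frac{\delta(1-2\delta)}{1-2c_0},\qquad a_*=s_0-c_*,\qquad b=\pm b_*=\pm\sqrt{c_*(c_0-c_*)}.\tag{5.5}
$$
These are real because $\delta(1-2\delta)<c_0(1-2c_0)$.

Nondegeneracy must be checked in the full space of couplings. Write each monomial as $x_\tau X^ix_1^r$, where $\tau$ has no part equal to $1$ or $m$. By (5.3), the operator $\Gamma+P*_0$ preserves $\tau$. There are three kinds of blocks.

* If $|\tau|>m$, the block is the number $\mu_\lambda\ne\frac12$.

* If $2\le|\tau|\le m$, the block is spanned by $x_\tau Xx_1^j$ and $x_\tau x_1^{m+j}$, with $j=m-|\tau|$. Let $q=\binom{m+j}m$, so that $qc_0\le\frac{m(m-1)}{n(n-1)}<\frac14$. After subtracting $\frac12$, the block has determinant $(a-s_0)(cq-\frac12)-b^2q$. For $b=0$ both factors of the first term are nonzero. For $b\ne0$, Eq. (5.4) turns the determinant into $c_*(\frac12-qc_0)>0$.

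* If $\tau$ is empty, the condition is that the Jacobian of (5.4) is nonzero. For $b=0$ it equals $(2a-a_0)(a+c-s_0)(2c-c_0)$, which is nonzero because $0<\delta<c_0<s_0$. For $b\ne0$ it equals $-b_*^2(1-2c_0)$.

All six solutions are nondegenerate, and $P=0$ is $D$ itself. We conclude that *for every even $n\ge4$ and all large $N$ there are at least five coupled fixed points that decouple*. By (3.2) and (5.2), they have
$$
\eta=\eta_I+4(n-1)^2\epsilon^2\Bigl[\frac{\mathcal E}N+O(N^{-3/2})\Bigr],\qquad\mathcal E=a_0a^2+2s_0b^2+c_0c^2.\tag{5.6}
$$

| $(a,b,c)$ | $\mathcal E$ | $\lim\,(N^2\tau_1,\ N^{3/2}\tau_2,\ N\tau_4)/\epsilon$ for $n=4$ |
|---|---|---|
| $(a_0,0,0)$ | $a_0^3$ | $(0,\ 0,\ \frac{99}2)$ |
| $(0,0,c_0)$ | $c_0^3$ | $(\frac{35}2,\ 0,\ 0)$ |
| $(a_0,0,c_0)$ | $a_0^3+c_0^3$ | $(\frac{35}2,\ 0,\ \frac{99}2)$ |
| $(a_*,\pm b_*,c_*)$ | $a_0a_*^2+2s_0b_*^2+c_0c_*^2$ | $(\frac{153}{70},\ \pm\frac{12}{35}\sqrt{3417},\ \frac{3417}{70})$ |

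*Table 1. The five decoupling families. The last column uses the couplings of Ref. [8], where $\tau_1$, $\tau_2$, $\tau_4$ multiply $(\phi^2)^4$, $(\phi^2)^2\sum_i\phi_i^4$, $(\sum_i\phi_i^4)^2$. The coupling $\tau_5$ of $\sum_i\phi_i^8$ tends to $3\epsilon/70$ in every row.*

The first row of Table 1 is the deformation of $D$ by $(\sum_i\phi_i^n)^2$, which is the direct analogue of the mechanism of Refs. [2, 3]. For $n=2$ the only splittable monomial is $X^2$, and this row gives the only nonzero solution of (5.1). It is nondegenerate, with eigenvalues $1$ and $\frac23$. Equation (5.6) then gives $\eta=\frac{\epsilon^2}{54}(1+\frac1N+\dots)$, in agreement with the known value $\frac{(N-1)(N+2)}{54N^2}\epsilon^2$ [1]. Together with (4.1), these constructions prove the parity criterion stated in the introduction.

For $n=4$ the splittable monomials are exactly $X^2$, $XY$ and $Y^2$, so we have found all real solutions of (5.1). *The tetracritical model has exactly five coupled decoupling families.* The numerical study of Ref. [8] reported three. The last column of Table 1 can be checked by substitution in the beta functions of that reference.

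For $n=4$, moreover, the only alternative to decoupling is $\eta\to0$. To see this, write an arbitrary sequence of fixed points as $V=[P]$. By (3.6), $zP$ is bounded and its accumulation points have the form $u=g\,x_4/C_{444}+u'x_3x_1$. They satisfy $u=(u*_1u)_u$. The square of $x_3x_1$ under $*_1$ contains only monomials with an odd number of parts, so $u'=2\mu_*gu'$. This forces $u'=0$, and then $g\in\{0,1\}$. Appendix B shows that this alternative does not hold for all even $n$.

## 6 Marginal deformations

At large $N$, the models with $n=2$ and $n=3$ have a fixed point that is stable against all marginal hypercubic couplings. For $n=2$ it is the cubic fixed point. For $n=3$ it is the family (4.6), whose eigenvalues tend to $1,\frac8{15},1$. We now show that this property is lost for all $n\ge4$.

Let $M=N-1$, $B=n(2n-1)$ and $R_i=\sum_{j\ne i}\phi_j^2$. We test an arbitrary fixed point with the deformation
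$$
W=\sum_iw_i,\qquad w_i=\phi_i^{2n-2}R_i,\qquad\|W\|^2=NM/B.
$$
A derivative that annihilates neither $w_i$ nor $w_k$, with $i\ne k$, has order at most four. For $n\ge5$ the cross terms in $W*W$ therefore vanish. The diagonal terms give $W*W=\sum_i\phi_i^nG_i$, where
$$
G_i=\frac1{4B^2}\Bigl[2n(n-1)M\,\phi_i^n+4n^3\phi_i^{n-2}R_i+n^2(n-1)^2\phi_i^{n-4}R_i^2\Bigr].\tag{6.1}
$$
By (2.4), $\langle W,V*W\rangle=N\langle\hat V\phi_1^n,G_1\rangle$. By (2.7), the vector $\hat V\phi_1^n$ is $g\phi_1^n$ plus an orthogonal vector of norm $\sqrt{g(1-g)}$. Hence
$$
\frac{\langle W,V*W\rangle}{\|W\|^2}\le\mu_*g+K\sqrt{g(1-g)}\le\frac{\mu_*+\sqrt{\mu_*^2+K^2}}2,\tag{6.2}
$$
where $K$ is $B/M$ times the norm of the component of $G_1$ orthogonal to $\phi_1^n$.

The right-hand side of (6.2) is below $\frac12$ if $K^2<1-2\mu_*=\frac n{2n-1}$. The norms needed to evaluate $K$ are
$$
\|\phi_1^{n-2}R_1\|^2=\frac{2M}{n(n-1)},\qquad\|\phi_1^{n-4}R_1^2\|^2=8M(M+2)\frac{(n-4)!}{n!}.
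$$
With these, the condition becomes
$$
\frac{(n-1)^3}{2(n-2)(n-3)}\,\frac{M+2}M+\frac{2n^2}{(n-1)M}<2n-1.\tag{6.3}
$$
For $n\ge5$ and $M\ge7$, the left-hand side is at most $\frac{12}7(n-1)+\frac27(n+\frac54)=2n-\frac{19}{14}$, so (6.3) holds.

For $n=4$ the cross terms are $w_i*w_k=\frac3{392}\phi_i^4\phi_k^4$. They replace $R_i^2$ by $R_i^2+\frac16\sum_{k\ne i}\phi_k^4$ in (6.1), and therefore $M+2$ by $M+\frac{37}{12}$ in (6.3). The inequality then holds for $M\ge126$.

Multiplication by $V$ is self-adjoint, so in these cases it has an eigenvalue below $\frac12$. We have shown that *every fixed point has a relevant $H_N$-invariant deformation of degree $2n$ if $n\ge5$ and $N\ge8$, or if $n=4$ and $N\ge127$*. Reaching any of these fixed points requires tuning at least one marginal coupling, in addition to the couplings of lower degree.

## 7 Conclusion

The parity of $n$ decides whether coupled hypercubic fixed points can reduce to decoupled multicritical Ising models at large $N$, as suggested in Ref. [8]. The leading-order flow contracts half of the fields of a vertex. For even $n$ these $n$ fields can form a singlet, which allows coupled fixed points at a bounded distance from the decoupled one. For odd $n$ they cannot, and the result is the gap (4.1), whose size is independent of $n$ and $N$.

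Some questions remain open. For odd $n$ our result covers every branch, including the one continued from small $N$. For even $n$ we have not determined whether, or to which decoupling family, that branch connects, nor the values of $N$ at which the families appear. The numerical constants in Sections 4 and 6 are presumably not optimal. Finally, we make no claim about $N\to\infty$ at fixed $\epsilon$, since the two limits already fail to commute in the tricritical $O(N)$ model [15].

## A Existence at finite $N$

We show that *for each $n\ge2$ there is a coupled fixed point that is not $O(N)$ invariant for every $N\ge3$, with at most $(n-1)\lfloor n/2\rfloor$ exceptions*.

By (2.2), $V*V$ is a sum of squares and is nonzero for $V\ne0$. The maps
$$
V\mapsto V*V-tV+(1-t)(\phi^2)^n,\qquad0\le t\le1,
$$
therefore have no zeros outside a large ball in the space of invariant potentials, and at $t=0$ there are no zeros at all. Hence $V*V-V$ has topological degree zero. The fixed points $0$ and $D$ are nondegenerate. If the $O(N)$ fixed point is also nondegenerate, these three contribute an odd number to the degree, so there must be a fourth.

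The fourth fixed point is not a rotated copy of $D$. The $N$ axes of such a copy would be permuted by $H_N$, but for $N\ge3$ any line other than a coordinate axis has more than $N$ images.

It remains to find when the $O(N)$ fixed point is degenerate. Expanding $((\phi+\chi)^2)^n$ to order $n$ in $\chi$ gives
$$
(\phi^2)^n*W\propto\sum_{j\le n/2}\frac{4^{-j}(\phi^2)^j}{j!^2(n-2j)!}\;\phi_{i_1}\cdots\phi_{i_{n-2j}}\,(\Delta^jW)_{i_1\dots i_{n-2j}},
$$
where $\Delta$ is the Laplacian in field space. Let $W$ be $(\phi^2)^{n-k}$ times a harmonic polynomial of degree $2k$. Its eigenvalue at the $O(N)$ fixed point is then $E_k/E_0$, with
$$
E_k=\sum_{j\le n/2}\frac{(2n-2j)!}{(n-2j)!}\binom{n-k}j\binom{n+k-1+N/2}j.
$$
There is no invariant harmonic polynomial with $k=1$. For $2\le k\le n$, the condition $2E_k=E_0$ is a polynomial equation in $N$ of degree $j_0=\lfloor n/2\rfloor$. It is nontrivial, because $E_k/E_0\to\binom{n-k}{j_0}/\binom n{j_0}\le\frac13$ as $N\to\infty$. This gives the stated number of exceptions. For $n=2$ the only exception is the familiar $N=4$, for $n=3$ it is $N=14$, and for $n=4$ there is none.

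## B The model with $\phi^{36}$ interaction in $d=\frac{36}{17}-\epsilon$

Take $n=18$ and $u=x_6^3/(36\,C_{666})$, which is unsplittable. In $u*_1Q$ the triangle inequalities force $\sigma=(6)$ and $c=b$. Therefore
$$
u*_1x_\lambda=\nu_\lambda x_\lambda,\qquad\nu_\lambda=\frac{r_6}{5544}{\sum_b}'\binom{2b}6,
$$
where the sum runs over the parts of $\lambda$ with one $6$ removed. The binomials for $b=3,\dots,7$ are $1,28,210,924,3003$. There are three cases.

1. If $r_6=0$, then $\nu_\lambda=0$.
2. If $\lambda=(6,6,6)$, then $\nu_\lambda=1$. If $\lambda$ contains a $6$ and a larger part, then $\nu_\lambda\ge\frac{3003}{5544}>\frac12$.
3. Otherwise $r_9=0$ and $\nu_\lambda\le\frac{2268}{5544}<0.41$.

Set $V=[u/z+Q]$. The terms of order $1/z$ in the fixed-point equation cancel, leaving
$$
Q=2\,u*_1Q+Q*_0Q+J+O(z).\tag{B.1}
$$
The source $J$ comes from the $18$ ways in which two copies of $u$ can share two sites with $c\ge1$. The third parts are either fully contracted or left on different sites. With $\rho_c=C_{66c}/C_{666}$ and $c,c'\ge1$, this gives
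$$
J=\frac1{72}\Bigl(\sum_{c+c'=18}\rho_c\rho_{c'}x_cx_{c'}+x_6^2\sum_{c+c'=6}\rho_c\rho_{c'}x_cx_{c'}\Bigr).
$$

At $z=0$ the unsplittable part of (B.1) is linear, and it is solvable because $\nu_\lambda\ne\frac12$. The only splittable monomials in $J$ are $x_9^2$ and $x_6^2x_3^2$. For $Q_s=q_1x_9^2+q_2x_6^2x_3^2$ the remaining equations are
$$
q_1=4q_1^2+\frac{\rho_9^2}{72},\qquad\frac{1840}{5544}\,q_2=16q_2^2+\frac{\rho_3^2}{72}.
$$
Here $\rho_9^2=220^2\cdot48620/924^3<3$ and $\rho_3^2=220^2\cdot20/924^3<0.0013$. Both equations have real roots, and the smaller roots satisfy $0<q_1<\frac18$ and $0<q_2<2\cdot10^{-4}$.

The operator $u*_1+\,Q*_0$ is diagonal, with eigenvalues $\nu_\lambda+2q_1r_9+4q_2r_6r_3$. Since $r_9\le2$ and $r_6r_3\le4$, these lie below $\frac12$ in cases 1 and 3 and above $\frac12$ in case 2. The implicit function theorem gives a real fixed point for all large $N$, with
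$$
g\to0,\qquad\eta\to\frac{1156}{5544^3}\,\epsilon^2.
$$
This family neither decouples nor has a vanishing anomalous dimension.
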